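\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\f}{\mathfrak f}
\newcommand{\ab}{\mathfrak a}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\ii}{\mathbf i}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\begin{document}

\title[Killing fields of constant length in arbitrary cohomogeneity]
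{Killing vector fields of constant length on Riemannian manifolds of arbitrary cohomogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Nikonorov's structure theorems for Killing vector fields of constant length from compact homogeneous manifolds to arbitrary Riemannian manifolds. We then prove a converse. For any proper action of a connected Lie group and any element of its Lie algebra, we give necessary and sufficient algebraic conditions for the existence of an invariant metric in which this element has constant length. Outside two families of elements, we list all possible isotropy algebras and slice representations. Within each of these two families, every compact transformation group occurs.

\vspace{2mm}\noindent
Key words and phrases: Killing vector fields of constant length, Hermitian symmetric spaces, proper actions, slice representations, multiaxial actions.
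\end{abstract}

\maketitle

\section*{Introduction and the main results}

A Killing vector field has constant length exactly when its integral curves are geodesics. The systematic study of such fields goes back to Berestovskii and Nikonorov \cite{BN}. Xu and Wolf \cite{XW} classified them on normal homogeneous spaces of compact simple Lie groups; see also \cite{WPX}. For an arbitrary compact homogeneous Riemannian manifold, Nikonorov \cite[Theorems 1 and 2]{N15} proved that the simple ideals in which such a field has nonzero components are pairwise orthogonal. Moreover, each of these ideals either consists of fields of constant length or forms a classical Hermitian symmetric pair with the centralizer of the component. Left-invariant metrics with fields of the second kind underlie the counterexamples to the Homogeneity Conjecture in \cite{XD,Ng}.

Less is known without homogeneity. The orthogonality of the simple ideals was extended in \cite[Theorem 2]{N19}. Xu and Nikonorov \cite{XN} showed that a bounded Killing field in the Lie algebra of an isometry group lies in the sum of a compact semisimple ideal and an abelian ideal.

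In this paper we remove both compactness and homogeneity from the theorems of \cite{N15}, and we determine which actions can carry a given field as a Killing field of constant length. The latter problem cannot be solved orbit by orbit, because there are obstructions transverse to the orbits.

All manifolds are connected. Lie algebras of vector fields are given the negative of the usual bracket, so that left actions induce homomorphisms. We identify quadratic forms with symmetric bilinear forms.

Let $\g$ be a Lie algebra of Killing fields on $(M,g)$. We say that $Z\in\g$ has \emph{invariant length} if $X\cdot g(Z,Z)=0$ for all $X\in\g$. Constant length implies invariant length, and the two notions agree if $\g$ is transitive. If the orbit of $Z$ under the adjoint group $\Int(\g)$ is bounded, then the ideal generated by $Z$ splits into ideals of $\g$ (lemma \ref{ideal}):
\begin{equation}\label{dec}
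\R Z_0\oplus\ab\oplus\g_1\oplus\dots\oplus\g_l,
\qquad Z=Z_0+Z_\ab+Z_1+\dots+Z_l.
\end{equation}
Here $Z_0$ is central (possibly zero), $\ab$ is abelian and meets the center of $\g$ trivially, the $\g_i$ are compact and simple, and $0\ne Z_i\in\g_i$.

We distinguish three types of components $Z_i$, $i\ge1$, after identifying $\g_i$ with a matrix algebra by a suitable isomorphism.

\emph{Hopf type}: $\g_i$ is $so(n)$ with $n\ge10$ even, or $sp(n)$ with $n\ge1$, and $Z_i^2$ is scalar; or $\g_i=su(n)$, the matrix $Z_i$ has exactly two eigenvalues, and either both are multiple or $n=3$.

\emph{Pl\"ucker type}: $\g_i=so(n)$, $n\ge7$, and $Z_i$ has rank two; or $\g_i=su(n)$, $n\ge4$, and $Z_i$ has an eigenvalue of multiplicity $n-1$.

\emph{Generic type}: all other cases, including all exceptional $\g_i$.

The first two types together make up the four Hermitian families of \cite[Theorem 2]{N15}.

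\begin{theorem}\label{T1}
Let $(M,g)$ be any Riemannian manifold, $\g$ any Lie algebra of Killing fields on it, and $Z\in\g$ a field of constant, or merely invariant, length. Then the adjoint orbit of $Z$ is bounded, and the following statements hold.

{\rm 1)} The ideals $\ab,\g_1,\dots,\g_l$ are pairwise orthogonal at every point.

{\rm 2)} The fields $Z_0+Z_\ab$ and $Z_0+Z_i$, $1\le i\le l$, have invariant length.

{\rm 3)} If $Z_i$ is generic, then $g(Z_0,\g_i)=0$, and every nonzero field in $\g_i$ has invariant length and no zeros.

Conversely, an element with bounded adjoint orbit that satisfies {\rm 1)} and {\rm 2)} has invariant length.
\end{theorem}

For the remaining results, \emph{let a connected Lie group $G$ act properly, with discrete kernel, on a manifold $M$, and let $Z\in\g$ have a bounded adjoint orbit and no zeros on $M$}. Both assumptions on $Z$ are necessary for it to have nonzero constant length. Isometry groups act properly, so this setting includes every nonzero Killing field of constant length on every complete Riemannian manifold. We call $Z$ \emph{realizable} if it has constant length in some $G$-invariant metric on $M$.

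If $\g_i=su(n)$, $n\ge3$, and $Z_i$ is not generic, let $\tau_i$ be the real number such that $Z_i+\ii\tau_iI$ has scalar square (Hopf type) or rank one (Pl\"ucker type). Otherwise put $\tau_i=0$. Consider the compact Lie algebra
$$
\f=\R\oplus\g_1\oplus\dots\oplus\g_l,
$$
and let $X=(t,X_1,\dots,X_l)\in\f$ act on $M$ as the field $tZ_0+\sum X_i$. Define homomorphisms
$$
\pi_0(X)=t,\qquad \pi_i(X)=X_i+\ii t\tau_iI\quad(1\le i\le l),
$$
and put $\f_i=\pi_i(\f)$. For $i\ge1$, this is $u(n)$ if $\tau_i\ne0$, and $\g_i$ otherwise. Let $\A$ be the space of quadratic forms on $\f$ that are constant on the adjoint orbit of $(1,Z_1,\dots,Z_l)$. It is written down explicitly in proposition \ref{forms}.

For a point $x\in M$, we denote by $\h\subset\f$ the isotropy algebra, and put $\h_i=\pi_i(\h)$. By the \emph{slice representation} we mean the real orthogonal representation of $\h$ on $T_xM/\f(x)$.

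\begin{theorem}\label{T2}
The field $Z$ is realizable if and only if the following conditions hold at every point of $M$.

{\rm (A)} The algebra $\h$ is the kernel of a positive semidefinite form in $\A$.

{\rm (B)} Every irreducible summand $\rho:\h\to so(V)$ of the slice representation has a linear extension $\tilde\rho:\f\to so(V)$ such that for each $v\in V$ there is $p\in\A$ with
\begin{equation}\label{condB}
p(X,Y)=\langle\rho(X)v,\tilde\rho(Y)v\rangle\qquad(X\in\h,\ Y\in\f).
\end{equation}
In this case the metric can be chosen complete.
\end{theorem}

We solve these conditions completely when there are no components of Pl\"ucker type. For a component of Hopf type, $\f_i$ acts on $\mathbb F^n$, where $\mathbb F=\R$, $\CC$ or $\mathbb H$. A \emph{block} is the set of all elements of $\g_i$, or of $\f_i$, that vanish on the orthogonal complement of an $\mathbb F$-subspace $\mathbb F^k\subset\mathbb F^n$, $0\le k\le n$. Thus a block is $so(k)$, $su(k)$, $u(k)$ or $sp(k)$, and it has a \emph{standard} representation on $\mathbb F^k$.

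\begin{theorem}\label{T3}
Suppose that $Z$ has no components of Pl\"ucker type. Then $Z$ is realizable if and only if the following conditions hold at every point of $M$.

{\rm 1)} We have $\h=\bigcap_{i=0}^l\pi_i^{-1}(\h_i)$, and every irreducible summand of the slice representation factors through one of $\pi_0,\dots,\pi_l$.

{\rm 2)} If $Z_i$ is generic, then $\h_i=0$.

{\rm 3)} If $Z_i$ has Hopf type, then either $\h_i$ is a block, or $\mathbb F=\CC$ and $\h_i$ is conjugate to a line $\R\,\ii\diag(y_1,\dots,y_n)$, where $y_2,\dots,y_n>0$ and
$$
\textstyle\sum y_j=0\ \text{ if }\tau_i=0;\qquad
y_1>0\ \text{ or }\ \sum y_j<0\ \text{ if }\tau_i\ne0.
$$

{\rm 4)} If $Z_i$ has Hopf type and $\h_i$ is not the real block $so(3)$, then every irreducible summand that factors through $\pi_i$ and is nontrivial on $[\h_i,\h_i]$ is the standard representation of $\h_i$.
\end{theorem}

These conditions are close to the local models of multiaxial actions \cite{Davis}. The simplest case reads as follows.

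\begin{corollary}\label{C1}
A nontrivial action of $Sp(n)$ admits an invariant metric in which $\ii I\in sp(n)$ has constant length if and only if it has no fixed points, every isotropy algebra is a block $sp(k)$, and this block acts on the normal space to the orbit as a sum of standard and trivial representations.
\end{corollary}

Components of Pl\"ucker type behave in the opposite way. For such a component we regard $\f_i$ as a subalgebra of $so(N)$, where $N=n$ in the orthogonal case and $N=2n$ in the unitary case. For a subspace $\mathfrak l\subset so(N)$ with a basis $X_a$ that is orthonormal for $\langle X,Y\rangle=-\frac12\tr XY$, let $\mu(\mathfrak l)$ be the operator norm of $\sum X_a^2$. For example, $\mu(\mathfrak l)=2\dim\mathfrak l/N$ for an irreducible subalgebra.

\begin{theorem}\label{T4}
Conditions {\rm 1)--4)} of theorem \ref{T3} are necessary for the realizability of any $Z$. They are sufficient if, at every point, $\mu(\h_i)<1/4$ for all components $Z_i$ of Pl\"ucker type.
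\end{theorem}

\begin{corollary}\label{C2}
Every compact Lie group $H$ has embeddings into groups $G=SO(n)$ and $G=SU(n)$ such that, for every $H$-manifold $F$, the elements of Pl\"ucker type in $\g$ are realizable on $G\times_HF$.
\end{corollary}

The $G$-manifold $G\times_HF$ has the same orbit space, isotropy groups and slice representations as $F$. So no list of abstract isotropy groups or slice representations exists for the Pl\"ucker type. Only the embedding of the isotropy algebra creates obstructions. When $\mu(\h_i)\ge1/4$ they are decided by theorem \ref{T2}, but we do not enumerate the solutions.

Section \ref{Sex} contains examples, and section \ref{Spre} contains auxiliary results. In section \ref{Sforms} we compute $\A$, using \cite[Theorem 2]{N15} for the generic type, and prove theorem \ref{T1}. Theorems \ref{T2}, \ref{T3} and \ref{T4} are proved in sections \ref{Smet}, \ref{Shopf} and \ref{Spl}. Section \ref{Sopen} lists some open questions.

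\section{Examples}\label{Sex}

\begin{example}
Let $K$ be a compact simple Lie group with a bi-invariant metric $g_K$, and let $Z_1$ be a generic unit vector in its Lie algebra $\g_1$. On $S^1\times S^1\times K$ take the metric
$$
ds^2+(1-f(s))\,d\theta^2+f(s)\,g_K,
$$
where $0<f<1$ is not constant. The field $\partial_\theta+Z_1$ has length one, but no nonzero field in $\g_1$ has constant length. Thus ``invariant'' cannot be replaced by ``constant'' in part 3) of theorem \ref{T1}.
\end{example}

\begin{example}
If $Y$ is skew-Hermitian and $Y^2=-I$, then $|Yv|=|v|$. Hence $Y$ generates a Hopf field on the unit sphere of $\mathbb F^n\oplus\dots\oplus\mathbb F^n$, and a unit Killing field on every invariant submanifold. The forms $Y\mapsto|Yv|^2$ are the ones used in \cite{Ng} to deform bi-invariant metrics.
\end{example}

\begin{example}
Let $n\ge2$, and let $Sp(1)\subset Sp(n)$ be a block. Let $S^8$ be the unit sphere in $\R\oplus S^3\CC^2$, and put $M=Sp(n)\times_{Sp(1)}S^8$. The representation $S^3\CC^2$ has no zero weight, so all isotropy algebras are blocks $sp(1)$ or $0$. By corollary \ref{C1}, the field $\ii I$ is realizable on every single orbit in $M$, but it is not realizable on $M$.
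\end{example}

\section{Preliminaries on Killing fields of invariant length}\label{Spre}

\begin{lemma}\label{orbit}
Let $\g$ be a Lie algebra of Killing fields on $(M,g)$, and let $O=\Int(\g)Z$. Then $Z$ has invariant length if and only if $g(Y,Y)=g(Z,Z)$ on $M$ for all $Y\in O$. In this case $O$ is bounded.
\end{lemma}

\begin{proof}
Define $e:S^2\g\to C^\infty(M)$ by $e(XY)=g(X,Y)$. The Killing equation gives $U\cdot e(w)=-e(\ad(U)w)$, so $\ker e$ is a submodule. The field $Z$ has invariant length exactly when the class of $Z^2$ in $S^2\g/\ker e$ is annihilated by $\g$, that is, fixed by $\Int(\g)$. This proves the first assertion.

Since $\dim\g<\infty$, there are finitely many points $x_j$ such that $\sum_j g_{x_j}(X,X)$ is positive definite on $\g$. The orbit $O$ lies in a level set of this form.
\end{proof}

The next lemma is a version of the decomposition in \cite{XN}.

\begin{lemma}\label{ideal}
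If $O=\Int(\g)Z$ is bounded, then \eqref{dec} holds and
$$
O=Z_0+O_\ab+O_1+\dots+O_l,
$$
where $O_\ab$ and $O_i$ are the orbits of $Z_\ab$ and $Z_i$. These orbits span $\ab$ and $\g_i$, and their closures carry probability measures with mean zero. The ideal $\ab$ has an $\Int(\g)$-invariant inner product.
\end{lemma}

\begin{proof}
The span $\mathfrak n$ of $O$ is the ideal generated by $Z$. The image of $\Int(\g)$ in $GL(\mathfrak n)$ is bounded, so its closure $\Gamma$ is compact and preserves an inner product. In particular, $\mathfrak n$ is a compact Lie algebra. Its center and its simple ideals $\g_i$ are $\Gamma$-invariant, because $\Gamma$ is connected. Split the center into the $\Gamma$-fixed part and its orthogonal complement $\ab$. The projections of $O$ span the summands, which gives \eqref{dec}.

The subgroup of $\Int(\g)$ generated by $\g_i$ is transitive on $O_i$ and trivial on the other summands. This gives the formula for $O$. The Haar measure of $\Gamma$ provides the measures. Their means are $\Gamma$-fixed, hence zero.
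\end{proof}

\begin{lemma}\label{average}
Let $C_1,\dots,C_m$ be compact subsets of a vector space that carry probability measures with mean zero. A quadratic form $q$ is constant on $z+C_1+\dots+C_m$ if and only if it is constant on each $z+C_j$ and $q(C_j,C_k)=0$ for $j\ne k$.
\end{lemma}

\begin{proof}
Sufficiency follows by expanding $q(z+\sum Y_j)$. For necessity, integrate over all variables except $Y_j$. This shows that $q(z+Y_j)$ is constant. Next integrate over all variables except $Y_j,Y_k$. This shows that $q(Y_j,Y_k)$ is constant, and its mean is zero.
\end{proof}

The transverse obstructions come from the following observation. Recall that the linear isotropy action of a field $X$ vanishing at $x$ is $v\mapsto\nabla_vX$.

\begin{lemma}\label{second}
Suppose that the forms $q_y(X,Y)=g_y(X,Y)$, $y\in M$, on a space of Killing fields all belong to a linear space $\mathcal L$. Then for every $v\in T_xM$ there is $p\in\mathcal L$ such that
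$p(X,Y)=g(\nabla_vX,\nabla_vY)$ whenever $X(x)=0$.
\end{lemma}

\begin{proof}
Take $p=\frac12\frac{d^2}{ds^2}\big|_{s=0}\,q_{\exp_x(sv)}$. Killing fields are Jacobi fields along this geodesic, so $X(0)=0$ implies $X''(0)=0$. Only the term $g(X',Y')$ remains.
\end{proof}

\section{Quadratic forms that are constant on an adjoint orbit}\label{Sforms}

For a self-adjoint matrix $A$ over $\mathbb F$, put $b_A(X,Y)=\re\tr(AX^*Y)$. We define spaces $\B_i$ of quadratic forms on $\f_i$. Let $\B_0=\R t^2$. For $i\ge1$, let $\B_i$ consist of
\begin{itemize}
\item the multiples of the Killing form, for the generic type;
\item the forms $b_A$, for the Hopf type;
\item the linear combinations of $\tr Y^2$ and the principal $4\times4$ Pfaffians of $Y$, for the orthogonal Pl\"ucker type;
\item the linear combinations of the real and imaginary parts of the $2\times2$ minors of $Y$, for the unitary Pl\"ucker type.
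\end{itemize}

\begin{proposition}\label{forms}
The space $\A$ consists of the forms $\sum_{i=0}^l b_i\circ\pi_i$ with $b_i\in\B_i$.
\end{proposition}

\begin{proof}
These forms lie in $\A$ by the choice of $\tau_i$. Conversely, by lemma \ref{average}, every $q\in\A$ can be written as
$$
q=ct^2+\sum_i\bigl(q_i(X_i)+t\ell_i(X_i)\bigr),
$$
where $\ell_i$ is linear and $q_i+\ell_i$ is constant on $O_i$. It suffices to find $b_i\in\B_i$ with $b_i|_{\g_i}=q_i$. Indeed, after subtracting $b_i\circ\pi_i$, the remaining linear form is constant on $O_i$, and therefore zero by lemma \ref{ideal}.

Let $Z_i$ be generic. We use \cite[Theorem 2]{N15}, which in our terminology states the following. Suppose that a compact Lie group acts transitively by isometries, and that the sum of a central element and a generic element of a simple ideal has constant length. Then every element of this ideal has constant length.

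Add to $q_i+t\ell_i$ a large invariant form, so as to obtain an inner product on $\R\oplus\g_i$. It defines a left-invariant metric on $S^1\times K$, where $K$ is compact and connected with Lie algebra $\g_i$. The length of a Killing field $X$ at a point $a$ is the norm of $\Ad(a^{-1})X$. So $(1,Z_i)$ has constant length, and the quoted theorem shows that $q_i$ is $\Ad(K)$-invariant.

For the other types, let $\mathcal Q$ be the complexified module of quadratic forms on $\g_i$ that agree on $O_i$ with an affine function. We use the classical multiplicity-free decomposition (see the tables in \cite{OV})
$$
S^2\g_i^*\otimes\CC=\CC\oplus V_1\oplus V_2\oplus V_3.
$$
Here $V_1$ is spanned by the $b_A$ with $\tr A=0$, and the irreducible module $V_3$ is generated by the square of a highest weight linear form. For $so(n)$, the module $V_2\cong\Lambda^4\CC^n$ is spanned by the Pfaffians, and it is irreducible for $n\ne8$. For $su(3)$ and $sp(1)$ we have $V_2=0$. For the other algebras $su(n)$ and $sp(n)$, the module $V_2$ is irreducible and generated by a $2\times2$ minor. For $su(n)$ this minor has rows $1,2$ and columns $n-1,n$. For $sp(n)\subset u(2n)$ it has rows $1,2$ and columns $n+1,n+2$.

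By Schur's lemma, an irreducible submodule of $\mathcal Q$ that is neither trivial nor adjoint vanishes on $O_i$. Since $O_i$ spans $\g_i$, this excludes $V_3$.

For the Hopf type it also excludes $V_2$. In $so(n)$ the rank of $Z_i$ exceeds two. In the other two cases, $Z_i+\ii\tau_iI$ has a conjugate that interchanges the coordinate planes given by the rows and by the columns of the above minor. Hence $\mathcal Q\subset\CC\oplus V_1$, as required.

For the orthogonal Pl\"ucker type, the irreducible module $V_1\cong S^2_0\CC^n$ is excluded, because $Z_i^2$ is not scalar. For the unitary Pl\"ucker type, the minors span a module that contains $V_2$. It also contains $\CC\oplus V_1$, because the entries of $Y^2-(\tr Y)Y$ are sums of minors.
\end{proof}

\begin{proof}[Proof of theorem \ref{T1}]
Lemmas \ref{orbit}--\ref{average} give the boundedness, statements 1) and 2), and the converse. They also show that the form $q_y$ induced on $\f$ by $g_y$ belongs to $\A$ for every $y\in M$.

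Let $Z_i$ be generic, and let $B$ be the negative of the Killing form of $\g_i$. By proposition \ref{forms}, we have $g(Z_0,\g_i)=0$ and $q_y|_{\g_i}=f(y)B$. So all fields in $\g_i$ have invariant length by lemma \ref{orbit}.

Suppose that $f(x)=0$. Then $\g_i$ vanishes at $x$, and its isotropy representation $\rho$ on $T_xM$ is faithful. Lemma \ref{second} gives $|\rho(X)v|^2=c(v)B(X,X)$. Take $v\ne0$ in an invariant plane on which a Cartan subalgebra acts nontrivially. Then $c(v)\ne0$. But $\g_i$ has rank at least two, since $su(2)=sp(1)$ has no generic elements. So a nonzero element of this Cartan subalgebra annihilates $v$, a contradiction.
\end{proof}

\section{Construction of invariant metrics}\label{Smet}

From now on we work in the setting of theorem \ref{T2}. Fix an auxiliary $G$-invariant metric \cite{Palais} and a point $x\in M$.

\begin{lemma}\label{free}
If $W\in\ab$ and $W(x)\in\f(x)$, then $W=0$.
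\end{lemma}

\begin{proof}
Let $W+X$ vanish at $x$, where $X\in\R Z_0\oplus\g_1\oplus\dots\oplus\g_l$. The operator $\ad(W+X)$ is semisimple because the isotropy group is compact. The operator $\ad X$ is semisimple and commutes with it. Hence $\ad W$ is semisimple. But $(\ad W)^2=0$, so $W$ is central, and therefore zero.
\end{proof}

Let $\nu$ be the orthogonal complement of $\ab(x)\oplus\f(x)$ in $T_xM$, and let $\mathfrak m$ be a complement of $\h$ in $\f$. Since $[\h,\ab]=0$, the slice representation is the sum of a trivial representation and a representation $\rho$ on $\nu$. The map
\begin{equation}\label{chart}
\ab\oplus\mathfrak m\oplus\nu\to M,\qquad (W,U,v)\mapsto\exp(W+U)\cdot\exp_xv,
\end{equation}
is a chart near $0$. It identifies the tangent space at $y=\exp_xv$ with $\ab\oplus\mathfrak m\oplus\nu$. The map $\exp_x$ is equivariant under the isotropy group. Hence, for $X\in\h$,
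\begin{equation}\label{value}
(W+U+X)(y)=(W,\,U,\,\rho(X)v).
\end{equation}
In particular, the isotropy algebra of $\f$ at $y$ is the stabilizer of $v$ in $\h$.

\begin{proof}[Proof of theorem \ref{T2}]
Suppose that $Z$ has constant length in an invariant metric. We have seen that all forms $q_y$ lie in $\A$. The form $q_x$ gives (A). Let $V\subset\f(x)^\perp$ be an irreducible summand, and define $\tilde\rho(Y)v$ as the orthogonal projection of $\nabla_vY$ to $V$. Then lemma \ref{second} gives (B).

Conversely, assume (A) and (B). Call a metric on an open subset of $M$ \emph{adapted} if, at each point, all fields in $O=\Ad(G)Z$ have the same length. An adapted metric need not be invariant. The property is preserved by the action of $G$ and by linear combinations with nonnegative functions as coefficients.

We first construct an adapted metric near $x$. Take $q$ from (A). The direct sum of the extensions in (B) is a map $\tilde\rho:\f\to so(\nu)$, and for each $v\in\nu$ there is $p_v\in\A$ satisfying \eqref{condB}. The right side of \eqref{condB} is quadratic in $v$. Using a linear right inverse of the restriction map from $\A$ onto its image in $(\h\otimes\f)^*$, we can therefore take $p_v$ to be a homogeneous quadratic polynomial in $v$.

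On the tangent space at $y=\exp_xv$ consider the form
$$
(W,U,w)\mapsto |W|^2+q(U)+p_v(U)+2\langle w,\tilde\rho(U)v\rangle+|w|^2,
$$
where $|W|$ is an invariant norm on $\ab$. It is positive definite for $v=0$, hence for small $v$. By \eqref{condB} and \eqref{value}, its value on the field $W+U+X$ is
$$
|W|^2+(q+p_v)(U+X).
$$
This is constant on $O$ by lemma \ref{ideal}, because $q+p_v\in\A$. Transporting these forms by the elements $\exp(W+U)$ in the chart \eqref{chart}, we get a smooth adapted metric near $x$.

A partition of unity now gives an adapted metric $g'$ on $M$. Since the action is proper, there is a smooth function $\chi\ge0$ that does not vanish identically on any orbit, and whose support meets $G\cdot C$ in a compact set for every compact $C\subset M$. With a right Haar measure, put
$$
g''=\int_G a^*(\chi g')\,da.
$$
This metric is invariant and adapted. By lemma \ref{orbit}, the positive function $g''(Z,Z)$ is invariant. So $g=g''/g''(Z,Z)$ is an invariant metric in which $Z$ has length one.

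Finally, let $u$ be a smooth invariant function that is proper on $M/G$. The field $Z$ still has length one in the invariant metric $g+du^2$. The function $u$ is bounded on any Cauchy sequence for this metric, so the sequence lies in $G\cdot C$ for some compact $C$. Closed balls of a fixed small radius centered in $G\cdot C$ are compact. Hence $g+du^2$ is complete.
\end{proof}

\section{Isotropy algebras and slice representations}\label{Shopf}

In the next two propositions, $Z$ may have components of all three types. Put $\h_i'=\h\cap\g_i$ for $i\ge1$.

\begin{proposition}\label{isotropy}
If $Z$ is realizable, then at every point $\h=\bigcap_{i=0}^l\pi_i^{-1}(\h_i)$, and conditions {\rm 2)} and {\rm 3)} of theorem \ref{T3} hold.
\end{proposition}

\begin{proof}
Let $q=\sum b_i\circ\pi_i$ be as in (A). Put $\mathfrak s=\ker\pi_0$ and
$$
R_i=\{Y\in\f_i\mid b_i(Y,\g_i)=0\},\qquad R=\bigcap_{i\ge1}\pi_i^{-1}(R_i).
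$$
Then $R$ is the $q$-orthogonal space of $\mathfrak s$. Since $q\ge0$, we have $R\cap\mathfrak s\subset\h\subset R$. As $\mathfrak s$ has codimension one, $\h$ is $R\cap\mathfrak s$ or $R$. In both cases $\h$ is an intersection of preimages of subspaces under the $\pi_i$, which gives the first assertion. We also see that $\h_i$ is $R_i\cap\g_i$ or $R_i$, and that
\begin{equation}\label{prime}
\h_i'=R_i\cap\g_i=\h_i\cap\g_i,\qquad \h\cap\mathfrak s=\h_1'\oplus\dots\oplus\h_l'.
\end{equation}
Condition 2) now follows from theorem \ref{T1}.

Let $Z_i$ have Hopf type. After conjugation, $b_i=b_A$ with $A=\diag(a_1,\dots,a_n)$ real and $a_1\le\dots\le a_n$. Thus $b_i(Y)=\sum_{j,k}a_k|Y_{jk}|^2$. This form is nonnegative on $\g_i$, so $a_j+a_k\ge0$ for $j\ne k$.

If $\mathbb F=\mathbb H$, the diagonal entries of $Y$ show that $A\ge0$. If $\mathbb F\ne\CC$ and $A\ge0$, then $R_i$ is the block of $\ker A$. If $\mathbb F=\R$ and $a_1<0$, then $R_i$ is spanned by the rotations in the coordinate planes $(1,j)$ with $a_j=-a_1$. Since $R_i=\h_i$ is a subalgebra, there is at most one such $j$, and $R_i$ is again a block.

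Now let $\mathbb F=\CC$, so that $n\ge3$. Then $Y\in R_i$ exactly when $AY+YA$ is a scalar matrix. If $A$ is singular, then $A\ge0$ and this scalar is zero. So $R_i$ and $R_i\cap\g_i$ are blocks of $\ker A$.

Suppose that $A$ is invertible. If $a_1+a_2=0$, then $Y=\ii\diag(1,-1,0,\dots,0)$ is a null vector and lies in $R_i$, although $AY+YA$ is not scalar. Therefore $a_j+a_k\ne0$ for all $j,k$, and $R_i\subset\R\,\ii A^{-1}$. Assume that $\h_i\ne0$. Put $y_j=1/a_j$ and $s=y_2+\dots+y_n$. The numbers $y_2,\dots,y_n$ are positive.

If $\tau_i=0$, then $\sum y_j=0$ because $\f_i=su(n)$. Let $\tau_i\ne0$ and $y_1<0$. Evaluating $b_i$ at $\ii\diag(-s,y_2,\dots,y_n)$ gives $s^2/y_1+s\ge0$, that is, $\sum y_j\le0$. Equality would imply $\ii A^{-1}\in\h_i'\subset\ker q$. This is impossible, because
$$
q\bigl(\ii A^{-1},(1,0,\dots,0)\bigr)=b_A(\ii A^{-1},\ii\tau_iI)=n\tau_i\ne0.
$$
This proves 3).
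\end{proof}

\begin{proposition}\label{slices}
If $Z$ is realizable, then every irreducible summand $(\rho,V)$ of every slice representation factors through some $\pi_i$, and condition {\rm 4)} of theorem \ref{T3} holds.
\end{proposition}

\begin{proof}
If $\rho$ vanishes on all $\h_i'$, it factors through $\pi_0$ by \eqref{prime}. Otherwise $\rho(\h_i')V=V$ for some $i$. Take $X\in\h_i'$ and $Y\in\h\cap\ker\pi_i$. These elements commute, and $p(X,Y)=0$ for all $p\in\A$ by proposition \ref{forms}. By (B), the symmetric operator $\rho(Y)\rho(X)$ is zero. Hence $\rho(Y)=0$, and $\rho$ factors through $\pi_i$.

Now let $\h_i$ and $\rho$ be as in 4). Then $\h_i'=[\h_i,\h_i]$ is $so(k)$ with $k\ge4$, $su(k)$ with $k\ge2$, or $sp(k)$ with $k\ge1$. By (B) and proposition \ref{forms}, for each $v\in V$ there is a self-adjoint matrix $A$ with
$$
\bigl\langle(\rho(X)\rho(Y)+\rho(Y)\rho(X))v,v\bigr\rangle=\re\tr\bigl(A(XY+YX)\bigr)
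$$
for all $X,Y\in\h_i'$. So $\rho$ preserves every linear relation among anticommutators. In particular,
\begin{equation}\label{anti}
XY+YX=0\quad\Longrightarrow\quad\rho(X)\rho(Y)+\rho(Y)\rho(X)=0.
\end{equation}
For $su(k)$, separating Hermitian and skew-Hermitian parts extends \eqref{anti} to $X,Y\in sl(k,\CC)$. Let $\lambda\ne0$ be a highest weight of $\h_i'$ on $V\otimes\CC$.

For $so(k)$, $k\ge4$, and $sp(k)$, $k\ge2$, the standard basis of the Cartan subalgebra satisfies $H_aH_b=0$ for $a\ne b$. By \eqref{anti}, every weight is a multiple of a single coordinate $\varepsilon_a$. Thus $\lambda=r\varepsilon_1$ with $r$ a positive integer. Since $(r-1)\varepsilon_1+\varepsilon_2$ is also a weight, $r=1$.

For $su(k)$, including $sp(1)=su(2)$, the matrix unit $E_{1k}$ has square zero. So $\rho(E_{1k})^2=0$, and $\lambda$ takes the value $1$ on the highest coroot. Hence $\lambda$ is the highest weight of some $\Lambda^r\CC^k$. If $2\le r\le k-2$, then $\lambda$ takes the value $1$ on both $E_{11}-E_{kk}$ and $E_{22}-E_{k-1,k-1}$, contrary to \eqref{anti}. So $r=1$ or $r=k-1$, and these give the same real representation. This proves 4) when $\h_i=\h_i'$.

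It remains to consider $\h_i=u(k)$, $k\ge2$. By the above, $V=\CC^k$, and $Y\in u(k)$ acts as $Y+c(\tr Y)I$ for some $c\in\R$. The stabilizer of the first basis vector $e_1$ is
$$
\{\diag(\ii y,Y')\mid Y'\in u(k-1),\ (1+c)\,\ii y+c\tr Y'=0\}.
$$
By \eqref{value}, this is the algebra $\h_i$ at a nearby point, so it satisfies 3). It has dimension $(k-1)^2$, and for $k=2$ it consists of singular $n\times n$ matrices. Hence it is a block $u(k-1)$.

For $k\ge3$ it contains the block $su(k-1)$ on $e_2,\dots,e_k$. So it annihilates $e_1$, and $c=0$. For $k=2$ we get $c=0$ or $c=-1$. The latter value gives the dual of $\CC^2$, which is the same real representation.
\end{proof}

\begin{proof}[Proof of theorem \ref{T3}]
Propositions \ref{isotropy} and \ref{slices} give necessity. Assume 1)--4). Call a form on $\f_i$ \emph{admissible} if its pullback by $\pi_i$ lies in $\A$. The forms in $\B_i$ and all invariant forms are admissible. By 1), conditions (A) and (B) follow from two statements about each index $i$.

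(a) There is an admissible positive semidefinite form with kernel $\h_i$.

(b) Each summand $\sigma\circ\pi_i$ assigned to the index $i$ has a linear extension $\tilde\sigma:\f_i\to so(V)$ such that, for every $v$, the function $\langle\sigma(X)v,\tilde\sigma(Y)v\rangle$ on $\h_i\times\f_i$ is the restriction of an admissible form.

Indeed, for (A) we add the pullbacks of the forms in (a), and for (B) we take $\tilde\rho=\tilde\sigma\circ\pi_i$. A summand that factors through $\pi_0$ is assigned to the index $0$.

Statement (a) is clear for $i=0$ and for generic components. For a block on $\mathbb F^k$, let $P$ be the orthogonal projection onto $\mathbb F^k$. We take the form $b_{I-P}$, adding $|\tr Y|^2$ if the block is $su(k)\subset u(n)$.

For a line as in 3), put $A=\diag(1/y_1,\dots,1/y_n)$. Take $b_A$ if $\sum y_j=0$, and $b_A(Y)-|\tr Y|^2/\sum y_j$ otherwise. The coefficients $1/y_j+1/y_k$ of the off-diagonal entries are positive, since $y_1<0$ implies $|y_1|\ge y_2+\dots+y_n>y_k$ for $k\ge2$. On the diagonal matrices $\ii\diag(z)$, the form $b_A$ is $\beta(z)=\sum z_j^2/y_j$, and $\beta(z,y)=\sum z_j$.

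If $\sum y_j\ne0$, our form is the value of $\beta$ on the component of $z$ that is $\beta$-orthogonal to $y$. Here either $\beta$ is positive definite, or it is Lorentzian and $y$ is timelike. If $\sum y_j=0$, our form is the restriction of a Lorentzian form to the orthogonal space of the null vector $y$. In each case it is positive semidefinite with kernel $\R y$.

We turn to (b). Trivial summands need no argument. A summand of a block $u(k)$ that is trivial on $su(k)$ factors through $\pi_0$. By 2)--4), three cases remain.

If $\dim\h_i=1$, let $\tilde\sigma$ be the composition of $\sigma$ with the projection to $\h_i$ that is orthogonal for an invariant inner product. A multiple of this inner product is the required form.

If $\sigma$ is standard, put $\tilde\sigma(Y)=PY|_{\mathbb F^k}$. The required form is $\langle Xv,Yv\rangle=b_{vv^*}(X,Y)$.

If $\h_i$ is the real block $so(3)$, put $\tilde\sigma(Y)=\sigma(PYP)$. Every quadratic form on $so(3)$ equals $b_A$ for some $A=PAP$, because $A\mapsto b_A$ is an injective map between spaces of dimension $6$. Choose $A$ with $b_A(X)=|\sigma(X)v|^2$ on $so(3)$. Then $b_A(X,Y)=b_A(X,PYP)$ for $X\in\h_i$ and $Y\in\f_i$, as required.

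Theorem \ref{T2} completes the proof.
\end{proof}

Corollary \ref{C1} is the case $\g=sp(n)$, $Z=\ii I$. Here condition 1) is automatic, and $Z$ lies in a block $sp(k)$ only if $k=n$.

\section{Further study of the Pl\"ucker case}\label{Spl}

We modify the invariant form on $so(N)$ by forms that vanish on matrices of rank two, as Thorpe \cite{Thorpe} did for curvature operators. The hypothesis of the next lemma is modelled on the coherence condition of Saunderson, Chandrasekaran, Parrilo and Willsky \cite{SCPW} for kernels of correlation matrices.

\begin{lemma}\label{small}
Let $\mathfrak l\subset so(N)$ be a subspace with $\mu=\mu(\mathfrak l)<1/4$. Let $\mathcal P$ be the space of quadratic forms on $so(N)$ that vanish on all matrices of rank two.

{\rm 1)} Every bilinear function on $\mathfrak l\times so(N)$ that is symmetric on $\mathfrak l\times\mathfrak l$ is the restriction of a form in $\mathcal P$.

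{\rm 2)} There is $\omega\in\mathcal P$ such that $|U|^2-\omega(U)$ is positive semidefinite with kernel $\mathfrak l$.
\end{lemma}

\begin{proof}
Let $X_a$ be an orthonormal basis of $\mathfrak l$, let $\iota$ be its inclusion into $so(N)$, and let $P$ be the orthogonal projection onto $\mathfrak l$. Denote by $\mathcal S$ the space of linear maps $\varphi:\mathfrak l\to so(N)$ for which $P\varphi$ is symmetric. For $\varphi\in\mathcal S$ put $Y_a=\varphi(X_a)$, and define symmetric operators on $so(N)$ by
\begin{align*}
E_\varphi U&=\sum_a(X_aUY_a+Y_aUX_a),\\
\Omega_\varphi U&=E_\varphi U+\sum_a\bigl(\langle X_a,U\rangle Y_a+\langle Y_a,U\rangle X_a\bigr).
\end{align*}
If $U=uv^T-vu^T$, then $UYU=-\langle Y,U\rangle U$ for all $Y\in so(N)$. Hence the form $\langle\Omega_\varphi U,U\rangle$ belongs to $\mathcal P$.

We give $\mathcal S$ the norm
$$
\|\varphi\|^2=\max_{|v|=1}\sum_a|Y_av|^2.
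$$
Thus $\|\varphi\|$ is the operator norm of the map $v\mapsto(Y_av)_a$, and also of the map $(v_a)\mapsto\sum Y_av_a$. We have $\|\iota\|=\sqrt\mu$. In the Hilbert--Schmidt norm,
$$
\Bigl|\sum_aX_aUY_a\Bigr|^2\le\mu\sum_a|UY_a|^2\le\mu\|\varphi\|^2|U|^2.
$$
The other half of $E_\varphi U$ is the negative transpose of this sum. So the operator norm of $E_\varphi$ satisfies
\begin{equation}\label{op}
\|E_\varphi\|_{\rm op}\le2\sqrt\mu\,\|\varphi\|.
\end{equation}
For a unit vector $v\in\R^N$ we also have
\begin{align*}
\sum_b\Bigl|\sum_aX_aX_bY_av\Bigr|^2&\le\mu\sum_{a,b}|X_bY_av|^2\le\mu^2\|\varphi\|^2,\\
\sum_b\Bigl|\sum_aY_aX_bX_av\Bigr|^2&\le\|\varphi\|^2\sum_{a,b}|X_bX_av|^2\le\mu^2\|\varphi\|^2.
\end{align*}
Therefore $\|E_\varphi\iota\|\le2\mu\|\varphi\|$. For a symmetric operator $S$ on $\mathfrak l$ we have $\|\iota S\|\le\sqrt\mu\,\|S\|_{\rm op}$, so \eqref{op} gives $\|PE_\varphi\iota\|\le2\mu\|\varphi\|$. Hence the operator
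$$
T:\mathcal S\to\mathcal S,\qquad T\varphi=(1-\tfrac12P)E_\varphi\iota,
$$
has norm at most $3\mu<1$. Since $(1+P)(1-\frac12P)=1$, we get
$$
\Omega_\varphi\iota=\varphi+P\varphi+E_\varphi\iota=(1+P)(\varphi+T\varphi).
$$
So $\varphi\mapsto\Omega_\varphi\iota$ is a bijection of $\mathcal S$, which proves 1).

Choose $\varphi$ with $\Omega_\varphi\iota=\iota$. Then $\varphi+T\varphi=\iota/2$, so $\|\varphi\|\le\sqrt\mu/(2-6\mu)$. By \eqref{op},
$$
\|E_\varphi\|_{\rm op}\le\frac{\mu}{1-3\mu}<1.
$$
The symmetric operator $1-\Omega_\varphi$ annihilates $\mathfrak l$. On $\mathfrak l^\perp$ its quadratic form is $|U|^2-\langle E_\varphi U,U\rangle$, which is positive definite. This proves 2).
\end{proof}

\begin{proof}[Proof of theorem \ref{T4}]
Necessity was proved in propositions \ref{isotropy} and \ref{slices}. For sufficiency, we need only check statements (a) and (b) from the proof of theorem \ref{T3} for a component of Pl\"ucker type. In both the orthogonal and the unitary case, the orbit of $Z_i+\ii\tau_iI$ consists of elements of $so(N)$ of rank two and of equal norm. Hence $|U|^2$ and the forms in $\mathcal P$ restrict to admissible forms on $\f_i$. Apply lemma \ref{small} to $\mathfrak l=\h_i$. Part 2) gives (a), and part 1) gives (b) for any $\sigma$, with $\tilde\sigma=\sigma\circ P$.
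\end{proof}

\begin{proof}[Proof of corollary \ref{C2}]
Take a faithful special orthogonal or special unitary representation of $H$. Passing to the sum of $k$ copies divides the value of $\mu$ on the Lie algebra of $H$ by $k$. At any point of $G\times_HF$, the isotropy algebra $\g_x$ is conjugate to a subalgebra of this Lie algebra, and $\mu$ does not increase on passing to subspaces.

Here $Z_0=0$ and $\h=\R\oplus\g_x$. In the orthogonal case $\h_1=\g_x$. In the unitary case $\h_1=\g_x\oplus\R\,\ii I$, and $\mu(\h_1)=\mu(\g_x)+1/n$. So for large $k$, independently of $F$, we have $\mu(\h_1)<1/4$ everywhere.

A subspace containing a matrix of rank two has $\mu\ge1$, so $Z$ has no zeros. Condition 1) of theorem \ref{T3} is immediate, and conditions 2)--4) are empty. Theorem \ref{T4} applies.
\end{proof}

\begin{remark}\label{half}
The constant $1/4$ in theorem \ref{T4} cannot be replaced by a number greater than $1/2$. Let $H_1,H_2\in so(n)$, $n\ge7$, generate the rotations in two orthogonal planes. Take $Z=H_1$ and $M=SO(n)/S^1$, where the circle is generated by $aH_1+bH_2$ with integers $a>b>0$. A form as in (A) would satisfy both $q(H_1)=q(H_2)>0$ and $a^2q(H_1)=b^2q(H_2)$. So $Z$ is not realizable, while $\mu=a^2/(a^2+b^2)$ can be arbitrarily close to $1/2$.
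\end{remark}

\section{Unsolved questions}\label{Sopen}

Theorem \ref{T2} reduces realizability in all cases to linear equations and one positivity condition. Theorems \ref{T3} and \ref{T4} solve this system except in the following situation.

\begin{problem}
For a component of Pl\"ucker type, enumerate the embedded subalgebras $\h_i$ with $\mu(\h_i)\ge1/4$, and their representations, that satisfy (A) and (B).
\end{problem}

Remark \ref{half} suggests a first step.

\begin{question}
Does theorem \ref{T4} hold with $1/2$ in place of $1/4$?
\end{question}

\end{document}
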